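# Constant cycle Lagrangians and the motive of a K3 surface

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a complex projective K3 surface, $T\subset H^2(X,\mathbf Q)$ its transcendental part, and $r=\dim T$. Beauville and Voisin [B-V] showed that the points of the rational curves of $X$ share one class $c\in CH_0(X)$, and they expressed the small diagonal of $X^3$ through $c$ and the other diagonals. The main question left by their work is whether *every* cohomological relation among divisors, diagonals and $c$, on every power of $X$, holds in the Chow ring [V1]. By a theorem of Yin [Y], this is equivalent to the formula
$$\wedge^{r+1}t=0,$$
where $t$ is the transcendental Chow motive of $X$; that is, to Kimura's finite-dimensionality conjecture for $X$ [K]. It is known only for special surfaces; see [P] and [F-F].

**This note falls short of proving that conjecture.** It reduces it, for every K3 surface, to the cohomological computation of a single subvariety of a Hilbert scheme $X^{[n]}$.

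Call a subvariety *constant cycle* if its points are rationally equivalent in the ambient variety. Call an irreducible subvariety of codimension $i$ of $X^{[n]}$ *special* if each of its points lies on a constant cycle subvariety of dimension $\ge i$. For $i=n$ these are the *constant cycle Lagrangians*. A rational Hodge class of degree $2i\le 2n$ is *coisotropic* if the $(n-i+1)$-th power of the symplectic form kills it. Voisin [V2] proposed two conjectures for hyper-Kähler varieties, which say in particular:

(A) every coisotropic class is a linear combination of classes of special subvarieties;

(B) a linear combination of special subvarieties which is homologous to $0$ is rationally equivalent to $0$.

The group $O(T)$ acts on $H^*(X)$, h'ence on $H^*(X^{[n]})$; see (1.1).

**Theorem.** *Let $X$ be a projective K3 surface.*

a) *Every coisotropic class on $X^{[n]}$ fixed by $O(T)$ is a linear combination of classes of special subvarieties. If the Hodge group of $T$ is $SO(T)$ and $n<\frac12(r+1)(r+2)$, then* (A) *holds for $X^{[n]}$ in all degrees.*

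b) *If some $X^{[n]}$ contains a constant cycle Lagrangian whose cohomology class is not fixed by $O(T)$, then $\wedge^{r+1}t=0$. This is the case if* (A) *holds in the middle degree for one $n\ge\frac12(r+2)(r+3)$.*

c) *If* (B) *holds for constant cycle Lagrangians for one $n\ge(r+3)(2r+7)$, then $\wedge^{r+1}t=0$.*

Thus, for a very general K3 surface of any degree, (A) is true for $n\le252$, while for any $n\geq 276$ it implies Kimura's conjecture. Unlike the spreading method of [V3], the argument needs no assumption on the geometry of the moduli space.

In Section 1 we prove a), using the Lie algebra of Looijenga–Lunts and Verbitsky ([L-L], [Ve]) and the elliptic curves on $X$. Assertion b) is proved in Section 2; its key point is that the relation satisfied by a constant cycle Lagrangian holds exactly in the Chow group. In Section 3 we write Kimura's relation as a linear relation among such Lagrangians, which gives c).

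## 1. The classes of special subvarieties

Chow groups and cohomology have rational coefficients.

(1.1) Let $\mu=(k_1,\dots,k_l)$ be a partition of $n$, and $G_\mu\subset\mathfrak S_l$ the group of permutations preserving the weights $k_i$. Let $\Gamma_\mu\subset X^l\times X^{[n]}$ be the variety, of dimension $n+l$, of pairs $(x,\xi)$ such that the $0$-cycle of $\xi$ is $\sum k_ix_i$.

By [dC-M], the $\Gamma_\mu$ induce an isomorphism
$$\bigoplus_\mu CH(X^l)^{G_\mu}\xrightarrow{\ \sim\ }CH(X^{[n]}),$$
and likewise in cohomology. The inverse $z\mapsto(z_\mu)$ is given by nonzero multiples of the transposed correspondences. This defines the action of $O(T)$. By the projection formula, the product by the class induced by $x\in H^2(X)$ becomes the product by $\sum k_i\,p_i^*x$.

By [M-Z], two points of $X^{[n]}$ are rationally equivalent if and only if their $0$-cycles are rationally equivalent on $X$. Call *$\mu$-Lagrangian* an irreducible subvariety of $X^l$, of dimension $l$, along which $\sum k_ix_i$ is constant in $CH_0(X)$. Refined intersection products respect supports. Hence $\Gamma_\mu$ sends a $\mu$-Lagrangian to a combination of constant cycle Lagrangians, and its transpose sends a constant cycle Lagrangian to a combination of $\mu$-Lagrangians.

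(1.2) Write $H=H^*(X)=V\oplus NS$, with $V=\mathbf Q\alpha\oplus T\oplus\mathbf Q\beta$, where $\alpha=1$ and $\beta$ is the class of a point. Put $m=\dim V=r+2$. Extend the intersection form of $T$ to $V$ by making $\alpha,\beta$ isotropic and orthogonal to $T$, with $\langle\alpha,\beta\rangle=-1$. The dual tensor is
$$\delta=\delta_T-\alpha\otimes\beta-\beta\otimes\alpha ,$$
where $\delta_T$ is the dual of the form on $T$.

For $x,y\in T$ put
$$e_x\alpha=x,\quad e_xy=(x,y)\beta,\qquad f_x\beta=x,\quad f_xy=(x,y)\alpha,\qquad e_x\beta=f_x\alpha=0,$$
and let $e_x,f_x$ kill $NS$. So $e_x$ is the cup product by $x$. These operators generate $\mathfrak{so}(V)$, and $[e_x,f_x]=(x,x)h$, where $h$ acts on $H^{2p}$ by $p-1$. We let them act on $H^{\otimes l}$ as derivations.

The automorphism $\theta_\mu=k_1^h\otimes\dots\otimes k_l^h$ conjugates $e_x$ to the product by $\sum k_i\,p_i^*x$. It commutes with $O(T)$ and with $G_\mu$. For a class $z$ on $X^l$ we write $\tilde z=\theta_\mu^{-1}z$.

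Let $\sigma\in T_{\mathbf C}$ be the holomorphic 2-form, normalized by $(\sigma,\bar\sigma)=1$.

**Proposition 1.3.** *Let $j\ge0$, and let $z\in H^{2(l-j)}(X^l)$ be a Hodge class with $e_\sigma^{\,j+1}z=0$.*

a) *If $j=0$, then $z$ is fixed by $SO(V)$.*

b) *Suppose that $z$ is fixed by $SO(T)$, and write $z=z^++z^-$, where $O(T)$ acts on $z^+$ trivially and on $z^-$ by the determinant. Then $z^+$ is a combination of external products of $j$ copies of $\alpha$, of copies of $\delta$, and of divisor classes. The class $z^-$ is a sum of tensors, each antisymmetric in some $r+1$ factors.*

*Proof.* The operators $e_\sigma,f_{\bar\sigma}$ generate a copy of $\mathfrak{sl}_2$, whose Cartan element acts on $H^{p,q}(X^l)$ by $p-l$. A vector of weight $-j$ killed by $e_\sigma^{j+1}$ is a lowest weight vector, so $f_{\bar\sigma}z=0$. The map $x\mapsto f_xz$ is a morphism of Hodge structures up to a twist, and $T$ is irreducible. Therefore $f_xz=0$ for all $x\in T$.

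If $j=0$, we also have $hz=0$. Hence $e_xz=0$ whenever $(x,x)\ne0$, which gives a).

In case b), a nonzero $z^\pm$ is killed by the $f_x$ and by $\mathfrak{so}(T)$, and has $h$-weight $-j$. So it generates an irreducible $\mathfrak{so}(V)$-module, isomorphic to the one generated by $\alpha^{\otimes j}$ in $V^{\otimes j}$. Thus
$$z^\pm=\varphi^\pm(\alpha^{\otimes j})$$
for some $SO(V)$-equivariant map $\varphi^\pm:V^{\otimes j}\to H^{\otimes l}$. Averaging over a reflection of $T$, we may assume that $O(V)$ acts on $\varphi^+$ trivially and on $\varphi^-$ by the determinant.

We now apply the first fundamental theorem of invariant theory [W]. The map $\varphi^+$ is a combination of products of pairings and of vectors of $NS$. Since $\alpha$ is isotropic, $z^+$ has the stated form. Each term of $\varphi^-$ contains in addition one determinant on $m$ factors. If the term is nonzero on $\alpha^{\otimes j}$, at most one of these factors belongs to $V^{\otimes j}$, and the value is antisymmetric in the others. ∎

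**Lemma 1.4.** *For $k,k'>0$ there is a linear combination $w$ of $(k,k')$-Lagrangians in $X^2$ such that $\tilde w$ has cohomology class $\delta$.*

*Proof.* We use the self-correspondences of [V4]. By the Bogomolov–Mumford theorem [M-M], rational curves span $NS$, and $X$ is swept out by curves of genus one. As in [B-V, 2.7], we get an elliptic surface $E\to B$ and a generically finite map $\pi:E\to X$ sending the zero section into a rational curve.

For $u$ in a smooth fibre and $a\in\mathbf Z$, Abel's theorem gives $\pi(au)-c=a(\pi(u)-c)$. So the closure $W$ of the image of
$$u\mapsto\big(\pi(k'u),\,\pi(-ku)\big)$$
is a $(k,k')$-Lagrangian which dominates both factors.

By Mumford's theorem [M], the form $k\,p_1^*\sigma+k'p_2^*\sigma$ vanishes on $W$. By 1.3.a), $\widetilde{[W]}$ is therefore $SO(V)$-invariant, so it lies in $a\delta+NS\otimes NS$ for some $a\in\mathbf Q$. We have $a\neq0$ because $W$ dominates $X$. It remains to subtract products of rational curves and divide by $a$. ∎

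(1.5) *Proof of* a). Let $z$ be a coisotropic class of degree $2(n-j)$. Each $\tilde z_\mu$ satisfies the hypothesis of Proposition 1.3.

Suppose that $z$ is fixed by $O(T)$. By 1.3.b) and 1.4, $z_\mu$ is a combination of classes of varieties $P$ which, up to the order of the factors, have the form $X^j\times P'$, with $P'$ a product of rational curves and of surfaces as in Lemma 1.4. Along each fibre of $P\to X^j$, the class of $\sum k_ix_i$ is constant.

The class $\Gamma_{\mu*}[P]$ is a combination of irreducible varieties $Z$ of dimension $n+j$ contained in the image of $\Gamma_\mu\cap(P\times X^{[n]})$. Choose an irreducible closed subset of this intersection mapping onto $Z$, and let $Z'$ be its image in $X^j\times Z$. Every component of every fibre of $Z'\to X^j$ has dimension $\ge n-j$, and embeds in $Z$ as a constant cycle subvariety. Hence $Z$ is special. This proves the first assertion.

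Suppose now that the Hodge group of $T$ is $SO(T)$, so that $SO(T)$ fixes every Hodge class. If $n<\frac12(r+1)(r+2)$, then among any $r+1$ parts of $\mu$ two are equal. So averaging over $G_\mu$ kills every tensor which is antisymmetric in $r+1$ factors. Since $\tilde z_\mu^-$ is $G_\mu$-invariant, it is zero by 1.3.b). Thus every coisotropic class is fixed by $O(T)$. ∎

## 2. The formula $\wedge^{r+1}t=0$

(2.1) The class $c$ and a basis of $NS$ decompose the Chow motive of $X$. Let $\mathbb L$ be the Lefschetz motive, and put $\tau=t\otimes\mathbb L^{-1}$. We have
$$\mathsf H:=h(X)\otimes\mathbb L^{-1}=\mathsf V\oplus(NS\otimes\mathbf 1),\qquad \mathsf V=\mathbb L^{-1}\oplus\tau\oplus\mathbb L,$$
and $CH^l(X^l)=\operatorname{Hom}(\mathbf 1,\mathsf H^{\otimes l})$. We still write $\alpha,\beta$ for the two extreme summands of $\mathsf V$. The motive $\tau$ is self-dual for the symmetric intersection form; we denote the dual tensor by $\delta_\tau:\mathbf 1\to\tau\otimes\tau$.

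A formula containing a variable $x$ "in $\tau$" will stand for the corresponding identity between morphisms defined on $\tau$; Tate twists are omitted. The decomposition of the small diagonal [B-V, Prop. 2.2] says that the product $\tau\otimes\mathsf H\to\mathsf H$ is
$$x\cdot b=(b|_c)\,x+\Big(\int_Xxb\Big)\beta .$$
In other words, the formulas of (1.2) for $e_x$ hold for Chow motives. The same is therefore true of the conjugation formula for $\theta_\mu$. Moreover, $e_x$ is compatible with:

- the permutations of the factors of $\mathsf H^{\otimes l}$;
- the projections of $\mathsf H$ onto $\mathsf V$ and onto the summands $\mathbf 1$ of $NS\otimes\mathbf 1$;
- the contraction $\mathsf V\otimes\mathsf V\to\mathbf 1$.

Here $e_x$ acts on $\mathbf 1$ by $0$.

**Proposition 2.2.** *If $W\subset X^l$ is a $\mu$-Lagrangian, then $e_x\widetilde{[W]}=0$ as a morphism of Chow motives.*

*Proof.* We first show that the constant value of $\sum k_ix_i$ on $W$ is $nc$; compare [V5]. By [M], the tangent space to $W$ at a general point is Lagrangian for $\sum k_ip_i^*\sigma$. A Lagrangian subspace of a direct sum of symplectic planes is transverse to some product of lines. Hence some product $C_1\times\dots\times C_l$ of very ample curves has an isolated point of intersection with $W$, and $W\cdot(C_1\times\dots\times C_l)>0$. Each $C_i$ is linearly equivalent to a sum of rational curves [M-M], so $W$ meets a product of rational curves. This proves the claim.

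Let $W'\to W$ be a resolution, and $\gamma_i\in CH^2(X\times W')$ the graph of the $i$-th projection. The cycle
$$\sum k_i\gamma_i-n\,(c\times W')$$
vanishes on every fibre $X\times\{w\}$. By [Bl-S] it is supported over a divisor of $W'$. So it is a sum of push-forwards of divisors on varieties $X\times D$, with $D$ smooth, connected and projective.

Since $H^1(X)=0$, we have $\operatorname{Pic}(X\times D)=\operatorname{Pic}X\oplus\operatorname{Pic}D$. Thus $\sum k_i\gamma_i$ is a sum of external products whose first factor is $c$, a divisor, or $[X]$. The transcendental projector of $X$ kills all of these. Pushing forward to $X\times X^l$ gives
$$\Big(\sum k_i\,p_i^*x\Big)\cdot[W]=0\qquad\text{for } x \text{ in }\tau,$$
which is the assertion. ∎

**Lemma 2.3.** *Let $M$ be a Chow motive and $\varepsilon:\mathbf 1\to\wedge^rM$ a split monomorphism. If the morphism $M\to\wedge^{r+1}M$, $x\mapsto x\wedge\varepsilon$, is zero, then $\wedge^{r+1}M=0$.*

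*Proof.* Consider
$$\Phi=\mathrm{id}\otimes\varepsilon:\ \wedge^{r+1}M\longrightarrow\wedge^{r+1}M\otimes\wedge^rM\subset M^{\otimes(2r+1)}.$$
Let $I$ index the first $r+1$ factors and $J$ the last $r$. For each $i\in I$, the hypothesis reads $\sum_{j\in J}(i\,j)\,\Phi=\Phi$. Therefore $Y\Phi=(r+1)\Phi$, where $Y=\sum_{i\in I,\,j\in J}(i\,j)$.

Now $Y$ is the sum of all transpositions, minus those inside $I$ and those inside $J$. By Pieri's rule, $\wedge^{r+1}M\otimes\wedge^rM$ is the direct sum of the Schur functors whose diagrams have two columns, of lengths $r+1+s$ and $r-s$, for $0\le s\le r$. The sum of all transpositions acts on a Schur functor by the sum of the contents of its diagram. It follows that $Y$ acts on the $s$-th summand by $r-2s-s^2$.

None of these numbers equals $r+1$, so $\Phi=0$. Since $\varepsilon$ is split, $\wedge^{r+1}M=0$. ∎

(2.4) *Proof of* b). Let $Z$ be a constant cycle Lagrangian whose class is not fixed by $O(T)$. By (1.1) there are a partition $\mu$ and a $\mu$-Lagrangian $W$ with the same property. The cohomology class of $\widetilde{[W]}$ is fixed by $SO(V)$ (1.3.a), but not by $O(V)$.

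The natural pairing on $H^{\otimes l}$ is nondegenerate on the subspace where $O(V)$ acts by the determinant. By [W], our class therefore pairs nontrivially with a product of one determinant, copies of $\delta$, and divisor classes. Contract the factors carrying these copies of $\delta$ and these divisor classes, project the $m$ remaining factors to $\mathsf V$, and antisymmetrize. By (2.1) and Proposition 2.2, we obtain a morphism of Chow motives
$$y:\mathbf 1\to\wedge^m\mathsf V\qquad\text{with}\qquad e_xy=0,$$
which is nonzero in cohomology.

Write
$$y=y_0+\alpha\wedge y_1+\beta\wedge y_2+\alpha\wedge\beta\wedge\varepsilon ,$$
where $y_0$ takes values in $\wedge^{r+2}\tau$, where $y_1,y_2$ take values in twists of $\wedge^{r+1}\tau$, and where $\varepsilon:\mathbf 1\to\wedge^r\tau$. The first three terms vanish in cohomology, so $\varepsilon$ has nonzero class in the line $\wedge^rT$. Its composition with its adjoint is then a nonzero element of $\operatorname{End}(\mathbf 1)=\mathbf Q$. Hence $\varepsilon$ is split.

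Let $\iota_x$ denote the contraction by $x$. The component of $e_xy=0$ in $\beta\wedge(\wedge^{r+1}\tau)$ is
$$\iota_xy_0=x\wedge\varepsilon .$$
Take the exterior product of both sides with a second variable $x'$, and substitute $\delta_\tau$ for $x'\otimes x$. The left side becomes $(r+2)\,y_0$. The right side becomes $0$, because $\delta_\tau$ is symmetric. Thus $y_0=0$, and consequently $x\wedge\varepsilon=0$. Lemma 2.3 gives $\wedge^{r+1}\tau=0$.

Finally, suppose that $n\ge\frac12m(m+1)$, and choose a partition $\mu$ of $n$ into $m$ distinct parts. Let $d$ be a generator of $\wedge^mV\subset H^{\otimes m}$. Then $\Gamma_{\mu*}\theta_\mu d$ is a nonzero coisotropic class of degree $2n$, on which $O(T)$ acts by the determinant. If it is a combination of classes of constant cycle Lagrangians, one of these classes is not fixed by $O(T)$. ∎

*Remark* 2.5. The monodromy of a family of polarized K3 surfaces with generic Picard number one acts through $O(T)$. So it would suffice to find, on the Hilbert scheme of a very general member, one constant cycle Lagrangian whose class is moved by monodromy. We do not know such an example. The Lagrangians built in (1.5) all give invariant classes.

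## 3. Relations among Lagrangians

**Lemma 3.1.** *Let $w$ be as in Lemma* 1.4. *The component of $\tilde w$ in $\operatorname{Hom}(\mathbf 1,\tau\otimes\tau)$ is $\delta_\tau$.*

*Proof.* Call this component $u$. The component of $\tilde w$ along $\alpha\otimes\beta$ is a rational number, equal to $-1$ by the choice of $w$. By Proposition 2.2 we have $e_x\tilde w=0$. The component of this equation in $\tau\otimes\beta$ is $(\mathrm{id}\otimes\iota_x)u=x$, which means $u=\delta_\tau$. ∎

(3.2) *Proof of* c). The bound on $n$ allows us to choose a partition $\mu$ of $n$ into $2(m+1)$ distinct parts
$$k_0,\dots,k_m,\ k'_0,\dots,k'_m.$$
For $0\le i,j\le m$, let $w_{ij}$ be the cycle given by Lemma 1.4 for the weights $(k_i,k'_j)$, placed on the two corresponding factors of $X^{2m+2}$. The cycle
$$\kappa=\sum_{s\in\mathfrak S_{m+1}}\operatorname{sgn}(s)\prod_{i=0}^m w_{i,s(i)}$$
is a linear combination of $\mu$-Lagrangians.

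By self-duality, the cohomology class of $\tilde\kappa$ is $(m+1)!$ times the projector of $V^{\otimes(m+1)}$ onto $\wedge^{m+1}V=0$. So $\Gamma_{\mu*}\kappa$ is a homologically trivial combination of constant cycle Lagrangians. If (B) holds, it is zero in $CH(X^{[n]})$. Since $G_\mu$ is trivial, (1.1) gives $\kappa=0$.

By Lemma 3.1, the component of $\tilde\kappa$ in $\tau^{\otimes(2m+2)}$ is $(m+1)!$ times the projector onto $\wedge^{m+1}\tau$. Hence $\wedge^{r+3}\tau=0$.

The partial trace, over the last factor, of the projector onto $\wedge^{k+1}\tau$ is $\frac{r-k}{k+1}$ times the projector onto $\wedge^k\tau$. Applying this with $k=r+2$ and then with $k=r+1$ gives $\wedge^{r+1}\tau=0$. ∎
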